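\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\vv}{\lambda;\delta_1,\ldots,\delta_k}
\DeclareMathOperator{\size}{size}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{noTitle}[equation]{}

\begin{document}

\title[Classifying symplectic blowups of the projective plane]
{A short proof of the classification of symplectic blowups
of the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
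Karshon and Kessler showed that, for $k \geq 3$, a symplectic $k$-fold
blowup of $\CP^2$ is described by exactly one reduced vector of sizes.
We give a short proof, in which one linear inequality lets us read
this vector off from the areas of symplectic spheres.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

One symplectic manifold can arise from $\CP^2$ by blowing up in many ways,
with different sizes.  Karshon and Kessler \cite{KK} proved that exactly one
of the resulting vectors of sizes is \emph{reduced}.
We reach a short proof of their theorem by asking:
\begin{quotation}
What does each entry of the reduced vector measure?
\end{quotation}

All our symplectic manifolds $(M,\omega)$ are closed, connected, and four
dimensional, and homology has integer coefficients.
The \textbf{size} of a class $A \in H_2(M)$, or of a surface in this class,
is $\size(A) = \frac{1}{2\pi}\langle[\omega],A\rangle$.
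The Fubini--Study form $\omega_\FS$ gives size one to a line.
We call $(M,\omega)$ a $k$-fold blowup of $\CP^2$ of \textbf{type} $(\vv)$
if it is symplectomorphic to the result of $k$ successive symplectic blowups
of $(\CP^2,\lambda\omega_\FS)$ whose exceptional divisors have sizes
$\delta_1,\ldots,\delta_k$.
In \cite{KK} such a manifold is written $(M_k,\omega_{\vv})$.

\begin{Example} \label{ex:eleven}
There are $11$-fold blowups of the three types below, where exponents
indicate repeated entries.  (Their existence follows from
\cite[Theorem~1.9]{KK}, which we use only for this illustration.)
$$ (16;\,7,7,5,4^{\times 8}), \qquad
   (13;\,4^{\times 10},2), \qquad
   (16;\,5^{\times 10},1). $$
The first two types describe the same manifold.  The third describes a
different one, although the intersection form, the first Chern class,
and the class of the symplectic form cannot tell them apart;
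see Remark~\ref{rk:lattice}.  The difference is that the smallest symplectic
sphere of self intersection $1$ has size $13$ in the former manifold
and size $16$ in the latter.
\end{Example}

\begin{Definition} \label{def:reduced}
For $k \geq 3$, we call $(\vv)$ \textbf{reduced} when
$$ \delta_1 \geq \ldots \geq \delta_k \qquad \text{and} \qquad
   \lambda \geq \delta_1+\delta_2+\delta_3 . $$
\end{Definition}

\begin{Theorem}[{Karshon--Kessler \cite[Theorem~1.4]{KK}}] \label{thm:main}
For $k \geq 3$, every $k$-fold blowup of $\CP^2$ has exactly one reduced type.
\end{Theorem}

McDuff \cite{isotopy} showed that blowups of the same type are
symplectomorphic, so the reduced type is a complete invariant.
(Her result plays no role in the proof below.)
The proof answers our question as follows.  In the reduced type,
\begin{itemize}
\item
$\lambda$ is the least size of an embedded symplectic sphere
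of self intersection~$1$;
\item
$\delta_k,\ldots,\delta_3$ are the $k-2$ smallest sizes, counted with
multiplicity, of classes of embedded symplectic spheres
of self intersection $-1$;
\item
$\delta_1$ and $\delta_2$ are then determined by $[\omega]^2$
and $c_1 \cdot [\omega]$.
\end{itemize}

\bigskip

To compare the types of a manifold, we keep $(M,\omega)$ fixed
and vary a basis of its homology.

\begin{Definition} \label{def:marking}
A class $A \in H_2(M)$ is \textbf{spherical} if $A \cdot A \geq -1$
and $A$ is represented by an embedded symplectic sphere.
It is \textbf{exceptional} if, in addition, $A \cdot A = -1$.
A \textbf{marking} of $(M,\omega)$ is a basis $(L,E_1,\ldots,E_k)$
of $H_2(M)$ that consists of pairwise orthogonal spherical classes,
with $L \cdot L = 1$ and $E_i \cdot E_i = -1$.
Its \textbf{size vector} is $(\size(L);\size(E_1),\ldots,\size(E_k))$.
A marking is \textbf{reduced} if its size vector is.
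\end{Definition}

A spherical class $A$ has positive size, and $c_1(A) = A \cdot A + 2$,
where $c_1 = c_1(TM)$.  In particular, $c_1(L)=3$ and $c_1(E_i)=1$
for every marking.

\begin{noTitle}[\textbf{Standard facts}] \label{facts}
We use the following general facts about symplectic four-manifolds.
They belong to the background of \cite{KK} as well.
\begin{enumerate}
\item[(F1)]
The set of spherical classes does not change along a path of symplectic
forms.  Each spherical class is represented by an embedded $J$-holomorphic
sphere for all $J$ in a residual set of $\omega$-tame almost complex structures.
\item[(F2)]
Distinct spherical classes have non-negative intersection number.
Finitely many distinct, pairwise orthogonal spherical classes are represented
by pairwise disjoint embedded symplectic spheres.
\item[(F3)]
The blowups $\widetilde M$ of $M$ along any two balls, of any sizes,
are deformation equivalent, by an identification that respects the splitting
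$H_2(\widetilde M) = H_2(M) \oplus \Z E$, where $E$ is the class
of the exceptional divisor.
Disjoint embedded symplectic spheres of self intersection $-1$ in $M$ can be
blown down: they are the exceptional divisors of a presentation of $M$
as a blowup of a symplectic manifold along disjoint balls.
See \cite[\S 7.1]{intro} and \cite[Chapter~3]{wendl}.
\item[(F4)]
If $b_2(M)=1$ and $M$ contains an embedded symplectic sphere of self
intersection $1$ and size $\lambda$, then $(M,\omega)$ is symplectomorphic
to $(\CP^2,\lambda\omega_\FS)$.
This is due to Gromov \cite{gromov} and McDuff \cite{rational-ruled}.
\end{enumerate}
\end{noTitle}

\begin{Remark}
Fact (F1) is often stated only for exceptional classes
(cf.\ \cite[Lemma~3.1]{rational-ruled}), so we recall the usual argument.
Let $C$ be an embedded symplectic sphere in a spherical class $A$.
Choose a tame $J$ that makes $C$ holomorphic, and $A \cdot A + 1$ distinct
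points on $C$.  A stable $J$-curve in the class $A$ through these points
contains $C$, by positivity of intersections, and hence equals $C$, by area.
With these point constraints $C$ is regular \cite{HLS}.
So the genus zero Gromov--Witten invariant of $A$ with $A \cdot A+1$
point constraints is nonzero.  This invariant is unchanged by deformation,
and it yields a simple $J$-holomorphic sphere in the class $A$ for generic $J$
\cite[Chapter~7]{Jcurves}.  That sphere is embedded, by the adjunction formula.
For (F2), take one $J$ that works for all the given classes
and apply positivity of intersections \cite[Appendix~E]{Jcurves}.
\end{Remark}

In Section~\ref{sec:existence} we find a reduced marking by minimizing
the size of $L$.  In Section~\ref{sec:bounds} we prove the linear inequality
and deduce lower bounds for the sizes of spheres.
In Section~\ref{sec:uniqueness} we apply these bounds to two reduced markings,
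each against the other, and obtain uniqueness.

We know of two earlier routes to uniqueness.
The proof in \cite{KK} lists the exceptional classes of minimal area,
in six cases, blows them down, and argues by induction.  It needs the
uniqueness of blowdowns and separate treatments of $S^2 \times S^2$
and of $k \leq 2$.
The second route, recorded by Buse and Pinsonnault \cite[\S 2.2]{BP},
combines two substantial theorems.  One says that the orientation preserving
diffeomorphisms act on homology through an explicit reflection group
\cite{LL06}, and rests on gauge theory.  The other says that an orbit of
this group contains at most one reduced class \cite{ZGQ}, and uses
Kac--Moody Weyl groups.
The present proof needs none of these steps, and it treats all reduced
vectors at once.  The ideas that it does take from earlier work are
credited in Remarks~\ref{rk:credit existence} and~\ref{rk:credit bounds}.

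\section{Existence of reduced form}
\label{sec:existence}

The first half of Theorem~\ref{thm:main} is the following statement.

\begin{Proposition} \label{prop:existence}
For $k \geq 3$, every $k$-fold blowup of $\CP^2$ has a reduced type.
\end{Proposition}

We first produce some spherical classes and translate types into markings.

\begin{Lemma} \label{lem:transform}
Let $\widetilde M$ be a blowup of $M$ along a ball, and let $E$ be the class
of the exceptional divisor.  If $A$ is spherical in $M$, then $A$ is spherical
in $\widetilde M$.  If also $A \cdot A \geq 0$, then $A-E$ is spherical
in $\widetilde M$.
\end{Lemma}

\begin{proof}
By (F1) and (F3), we may prove each assertion with a ball of our choice.
Let $C$ be an embedded symplectic sphere in the class $A$.
For the first assertion, take a ball that misses $C$.
For the second, take a small round ball about the origin of a Darboux chart
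$(z_1,z_2)$ in which $C = \{z_2=0\}$.  The proper transform of $C$ is then an
embedded symplectic sphere in the class $A-E$,
of self intersection $A \cdot A - 1 \geq -1$.
\end{proof}

\begin{Lemma} \label{lem:markings}
Let $(M,\omega)$ be a $k$-fold blowup of $\CP^2$, with $k \geq 3$.
\begin{enumerate}
\item
The types of $(M,\omega)$ are exactly the size vectors of its markings.
\item
If $(L,E_1,\ldots,E_k)$ is a marking, then so is its
\textbf{Cremona transform}
\begin{multline*}
 (2L-E_1-E_2-E_3,\ \ L-E_2-E_3,\ \ L-E_1-E_3, \\
  L-E_1-E_2,\ \ E_4,\ \ldots,\ E_k).
\end{multline*}
\end{enumerate}
\end{Lemma}

\begin{proof}
A presentation of $M$ as a blowup of type $v$ gives an orthogonal basis
$(L,E_1,\ldots,E_k)$ of $H_2(M)$ with sizes $v$, coming from a line and
the exceptional divisors.
Lines and smooth conics are symplectic spheres in $\CP^2$.
So Lemma~\ref{lem:transform}, applied at each blowup, shows that the classes
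\begin{equation} \label{eq:list}
 L, \qquad E_i, \qquad L-E_i-E_j \ \ (i \neq j), \qquad 2L-E_1-E_2-E_3
\end{equation}
are spherical.  In particular, the basis is a marking.

Conversely, let $(L,E_1,\ldots,E_k)$ be a marking.
By (F2), its classes are represented by disjoint embedded symplectic spheres.
Blow down those in the classes $E_1,\ldots,E_k$.
The resulting manifold has second homology $\Z L$ and still contains the
sphere in the class $L$.  By (F4) it is $(\CP^2,\size(L)\,\omega_\FS)$,
and $L$, the generator of positive size, is the class of a line.
So every marking comes from a presentation of $M$ as a blowup.
This proves~(1).

It follows that the classes \eqref{eq:list} are spherical for every marking.
The Cremona transform consists of such classes.  It is the image of the
marking under the reflection $A \mapsto A + (A \cdot R)R$ in the class
$R = L-E_1-E_2-E_3$ of square $-2$, so it is a basis with the required
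intersection numbers.  This proves~(2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
Take a marking $(L,E_1,\ldots,E_k)$, with size vector $(\vv)$.
Writing $\|\cdot\|$ for the Euclidean norm on $\R^k$, we have
$\lambda > \|\delta\|$, because
$\lambda^2 - \|\delta\|^2 = (2\pi)^{-2}\int_M \omega^2 > 0$.
If $A = aL - \sum b_iE_i$ has square $1$, then $\|b\| < |a|$, so
$$ |\size(A)| = \Big| a\lambda - \sum b_i\delta_i \Big|
   \geq |a| \, (\lambda - \|\delta\|). $$
Hence only finitely many classes of square $1$ have size in $[0,\lambda]$.

We can therefore replace our marking by one for which $\lambda$ is as small
as possible, and order it so that $\delta_1 \geq \ldots \geq \delta_k$.
Comparison with its Cremona transform gives
$2\lambda-\delta_1-\delta_2-\delta_3 \geq \lambda$.
So this marking is reduced, and its size vector is a type
by Lemma~\ref{lem:markings}.
\end{proof}

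\begin{Remark} \label{rk:credit existence}
Lowering $\lambda$ by Cremona transformations is a classical method;
for integral classes see \cite[Lemma~3.4]{LL02}.
For real classes, the arguments of \cite{BP} and \cite[\S 2]{KK} rely on the
finiteness of the set of exceptional classes of bounded size \cite{KKP}.
We have applied the same idea to classes of square $1$.
\end{Remark}

\section{Spheres of small area}
\label{sec:bounds}

In this section $k \geq 3$, and $(L,E_1,\ldots,E_k)$ is a reduced marking
of $(M,\omega)$ with size vector $(\vv)$.

\begin{Proposition} \label{prop:bounds} \
\begin{enumerate}
\item
Every exceptional class other than $E_1,\ldots,E_k$
has size at least $\delta_3$.
\item
Every spherical class of square $1$ has size at least $\lambda$.
\end{enumerate}
\end{Proposition}

Both parts come from one inequality.

\begin{Lemma} \label{lem:inequality}
If $A = aL - \sum b_iE_i$ with $0 \leq b_i \leq a$ for all $i$, then
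$$ \size(A) \geq \delta_3 \, c_1(A). $$
\end{Lemma}

\begin{proof}
The number $\delta_i-\delta_3$ is non-negative for $i=1,2$
and non-positive for $i \geq 3$.  Therefore
\begin{align*}
 \size(A) - \delta_3\, c_1(A)
  &= a(\lambda-3\delta_3) - \sum b_i(\delta_i-\delta_3) \\
  &\geq a(\lambda-3\delta_3) - a(\delta_1-\delta_3) - a(\delta_2-\delta_3) \\
  &= a(\lambda-\delta_1-\delta_2-\delta_3) \ \geq \ 0. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
Let $A = aL - \sum b_iE_i$ be a class as in (1) or (2).
It is spherical and differs from each $E_i$,
so $b_i = A \cdot E_i \geq 0$ by (F2).
Since $3a - \sum b_i = c_1(A) > 0$, we have $a \geq 1$.

(1) Here $\sum b_i^2 = a^2+1 < (a+1)^2$, so $b_i \leq a$ for all $i$.
As $c_1(A)=1$, Lemma~\ref{lem:inequality} gives $\size(A) \geq \delta_3$.

(2) Here $\sum b_i^2 = a^2-1 < a^2$, so $b_i \leq a-1$ for all $i$.
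Thus Lemma~\ref{lem:inequality} applies to $A-L = (a-1)L - \sum b_iE_i$.
As $c_1(A-L) = 3-3 = 0$, it gives $\size(A) - \lambda \geq 0$.
\end{proof}

\begin{Remark} \label{rk:credit bounds}
Part (1) of Proposition~\ref{prop:bounds} is known.  It is contained in
\cite[Corollary~4.4]{KK}, which is credited there to McDuff and traced to
\cite[Lemma~3.4]{hofer} and \cite[Lemma~3.4]{LL02}.
That argument groups the $\delta_i$ into triples to show that a class $A$ as in
Lemma~\ref{lem:inequality} with $c_1(A) \geq 0$ has non-negative size.
Our lemma is a quantitative form of this statement.
Comparisons of size with $c_1$, made case by case, also appear in
\cite[\S 3]{KK}.
Part (2) has a counterpart in birational geometry, in Lonjou's description
of the Voronoi cells for the Cremona group \cite[\S 3]{lonjou}.
For the construction of reduced bases from exceptional classes of successively
minimal area, see \cite{LW,CLW}.
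What we add is the observation that these two bounds already imply uniqueness,
with no need to know when equality holds.
\end{Remark}

\section{Uniqueness of reduced form}
\label{sec:uniqueness}

By part (1) of Lemma~\ref{lem:markings}, the second half of
Theorem~\ref{thm:main} is equivalent to the following statement.

\begin{Theorem} \label{thm:uniqueness}
Let $k \geq 3$.  Any two reduced markings $(L,E_1,\ldots,E_k)$
and $(L',E_1',\ldots,E_k')$ of $(M,\omega)$ have the same size vector.
\end{Theorem}

\begin{proof}
Let $(\vv)$ and $(\lambda';\delta_1',\ldots,\delta_k')$ be the size vectors.
Part (2) of Proposition~\ref{prop:bounds}, applied to $L'$,
gives $\lambda' \geq \lambda$.  By symmetry, $\lambda' = \lambda$.

Let $3 \leq j \leq k$.  Since $\delta_j \leq \delta_3$, part (1) of
Proposition~\ref{prop:bounds} shows that every exceptional class of size
less than $\delta_j$ is among the $k-j$ classes $E_{j+1},\ldots,E_k$.
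So at least one of the $k-j+1$ classes $E_j',\ldots,E_k'$ has size
at least $\delta_j$.  The largest of their sizes is $\delta_j'$,
so $\delta_j' \geq \delta_j$.  By symmetry, $\delta_j' = \delta_j$.

Finally, the numbers
$$ 3\lambda - \sum \delta_i = \frac{c_1 \cdot [\omega]}{2\pi}
   \qquad \text{and} \qquad
   \lambda^2 - \sum \delta_i^2 = \frac{[\omega]^2}{(2\pi)^2} $$
do not depend on the marking.  Hence
$\delta_1+\delta_2 = \delta_1'+\delta_2'$ and
$\delta_1^2+\delta_2^2 = (\delta_1')^2+(\delta_2')^2$.
These equations determine an unordered pair.
As $\delta_1 \geq \delta_2$ and $\delta_1' \geq \delta_2'$,
we get $\delta_1'=\delta_1$ and $\delta_2'=\delta_2$.
\end{proof}

Together with Proposition~\ref{prop:existence},
this proves Theorem~\ref{thm:main}.

\begin{noTitle}[\textbf{Computing the reduced type}] \label{algorithm}
We also recover the algorithm of \cite{KK}.  Start from any type and sort the
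$\delta_i$ in decreasing order.
If $d = \delta_1+\delta_2+\delta_3-\lambda$ is positive, subtract $d$ from each
of $\lambda,\delta_1,\delta_2,\delta_3$, sort again, and repeat.
By Lemma~\ref{lem:markings}, every vector obtained in this way is the size
vector of a marking.  Each step lowers $\lambda$, so the finiteness in the proof
of Proposition~\ref{prop:existence} forces the process to stop.
It stops at the reduced type.
In Example~\ref{ex:eleven}, one step takes the first vector to the second.
\end{noTitle}

\begin{Remark} \label{rk:lattice}
Holomorphic curves enter the proof of Theorem~\ref{thm:uniqueness} only through
the inequalities $b_i \geq 0$.  Some such input is necessary.
Take a marking with size vector $(13;4^{\times 10},2)$, and let
$$ R = 3L - E_1 - \ldots - E_{10} + E_{11}. $$
Then $R \cdot R = -2$, $c_1(R)=0$, and $\size(R)=1$.
The reflection $A \mapsto A + (A \cdot R)R$ preserves the intersection form
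and $c_1$.  It takes the marking to the basis
$$ (L+3R,\ E_1+R,\ \ldots,\ E_{10}+R,\ E_{11}-R), $$
whose sizes form the reduced vector $(16;5^{\times 10},1)$.
So the last two manifolds of Example~\ref{ex:eleven} have isomorphic
homology lattices, by an isomorphism that respects $c_1$ and $[\omega]$.
The new basis fails to be a marking, since $(L+3R) \cdot E_{11} = -3$.
\end{Remark}

\end{document}
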